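\documentclass[10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\osc}{osc}

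\title[Self-gravitating fluids at rest]{Spherical symmetry of self-gravitating fluids at rest, with no equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We consider a fluid in equilibrium under its own Newtonian attraction in dimension $d\geq 3$. We prove that every weak solution with nonnegative density in $L^1\cap L^{2d/(d+1)}$ is spherically symmetric. This exponent is the smallest for which the gravitational force is always locally integrable. We assume no equation of state, no monotonicity of the stratification and nothing on the support. We also show that symmetry fails for finite energy solutions of the equation in divergence form: a fluid with integrable density and nonnegative pressure can be at rest in the shape of any bounded connected Lipschitz domain.
\end{abstract}

\maketitle

\section{Introduction}

A fluid at rest in its own gravitational field is described by the hydrostatic equations
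\begin{equation}\label{H}\tag{H}
\begin{cases}
\nabla p=\rho\,\nabla V\\
V=\Gamma*\rho
\end{cases}
\qquad\text{in }\R^d .
\end{equation}
Here $d\geq3$, the density $\rho\geq0$ has finite mass, $p$ is the pressure and $\Gamma$ is the fundamental solution of $-\Delta$, so that $-\Delta V=\rho$. Any reasonable radial density solves \eqref{H} with a suitable pressure, and it is a classical problem to decide whether there are other solutions. By the work of Lichtenstein \cite{Lic33} and its many developments, there are none if the density is constant or is a suitable function of the pressure. Neither assumption follows from \eqref{H}. A body may contain several cores made of different materials, heavy layers above light ones, or cavities at different pressures, and its density may be unbounded and nowhere continuous. As far as we know, the general case has remained open in every dimension $d\geq 3$. Our first result settles it.

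\begin{theorem}\label{t:rigid}
Let $d\geq3$ and let $\rho\in L^1\cap L^{\frac{2d}{d+1}}(\R^d)$ be nonnegative. If \eqref{H} holds for some distribution $p$, then $\rho$ is radially symmetric about a point of $\R^d$.
\end{theorem}

In three dimensions the assumption reads $\rho\in L^1\cap L^{3/2}$. For any smaller exponent the product $\rho\nabla V$ need not be locally integrable\footnote{Take $\rho=\abs{x}^{-(d+1)/2}$ in the unit ball and $\rho=0$ outside. Then $\rho\abs{\nabla V}$ is a multiple of $\abs{x}^{-d}$ near the origin.}. The proof is based on an integral inequality along the chords of the level sets of $V$, which is discussed in Section~\ref{ss:heur chords}. We record two special cases. The first extends to higher dimensions the theorem of G\'omez-Serrano, Park, Shi and Yao \cite{GPSY21} on multiply connected planar patches. The second concerns semilinear equations with an arbitrary nonnegative nonlinearity.

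\begin{corollary}\label{c:special}
Let $d\geq3$.
\begin{enumerate}
\item[i)] Let $D\subset\R^d$ be a bounded open set with Lipschitz boundary. If $\Gamma*\one_D$ is constant on each connected component of $\partial D$, then $D$ is invariant under all rotations about some point.
\item[ii)] Let $f\geq0$ be a Borel function and let $V=\Gamma*f(V)$, with $f(V)\in L^1\cap L^{\frac{2d}{d+1}}(\R^d)$. Then $V$ is radially symmetric about some point.
\end{enumerate}
\end{corollary}

Next, we turn to rougher densities. For $\rho$ as in Theorem~\ref{t:rigid}, the first equation in \eqref{H} is equivalent to the balance of momentum
\begin{equation}\label{eq:conservative}
\Div\Big(\nabla V\otimes\nabla V-\frac{\abs{\nabla V}^2}{2}I+pI\Big)=0\qquad\text{in }\mathcal{D}'(\R^d).
\end{equation}
This formulation makes sense as soon as the gravitational energy is finite. We call $(\rho,p)$ a \emph{finite energy solution} if $\rho\geq0$, $\rho$ and $p$ are integrable, $\nabla V\in L^2(\R^d)$ and \eqref{eq:conservative} holds. In this class the shape of the body is essentially arbitrary.

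\begin{theorem}\label{t:flex}
Let $r=1$ if $d=3$, and let $1\leq r<\frac{2(d-1)}{d+1}$ if $d\geq4$. Let $\Omega\subset\R^d$ be a bounded connected open set with Lipschitz boundary, and let $\rho_0\geq0$ be a bounded function vanishing outside $\Omega$. For every $\eta>0$ there is a finite energy solution $(\rho,p)$ such that
\[
\rho\geq\rho_0,\qquad p\geq0,\qquad \rho=p=0\ \text{ outside }\Omega,\qquad \norm{\rho-\rho_0}_{L^r}<\eta .
\]
\end{theorem}

For instance, $\rho_0=\one_\Omega$ gives a fluid at rest that fills exactly a cube, or a solid torus, and is surrounded by vacuum. The mechanism is explained in Section~\ref{ss:heur filaments}.

The two theorems leave a gap for equation \eqref{eq:conservative}. We do not know whether finite energy solutions with $\rho\in L^r$ are radial for $1<r<\frac32$ when $d=3$, or for $\frac{2(d-1)}{d+1}\leq r<\frac{2d}{d+1}$ when $d\geq4$. Densities with a singular part, such as material shells, are not treated either.

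\subsection{Plan of the paper}
Section~\ref{s:background} reviews earlier work and outlines the arguments. Section~\ref{s:tools} contains the notation and three auxiliary lemmas. Theorem~\ref{t:rigid} and Corollary~\ref{c:special} are proved in Sections~\ref{ss:inequality}--\ref{ss:spheres}, and Theorem~\ref{t:flex} in Section~\ref{ss:flex}.

\section{Background and heuristics}\label{s:background}

\subsection{Symmetry of figures of equilibrium}

Carleman \cite{Car19} proved that the ball has the least gravitational energy among homogeneous bodies of given volume. Symmetry of all equilibria, and not only of minimizers, goes back to Lichtenstein \cite{Lic33}, whose argument compares the two ends of the chords parallel to a fixed direction. See also Lindblom \cite{Lin77}, and Fraenkel \cite{Fra00} for Corollary~\ref{c:special}~i) when the potential takes the same value on all of $\partial D$. In these works the density is constant or increases with the pressure. The same is true of the steady states of aggregation--diffusion equations studied in \cite{CHVY19}. The relativistic theorem of Masood-ul-Alam \cite{Mas07} also assumes an equation of state.

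An equation of state turns \eqref{H} into a semilinear equation $-\Delta V=f(V)$. Moving planes \cite{GNN79} then apply if $f$ is Lipschitz, or the sum of a Lipschitz and a nondecreasing function. Brock's continuous Steiner symmetrization \cite{Bro95,Bro00} covers $C^1$ solutions when $f$ is continuous or has discontinuities of a restricted type. For the Dirichlet problem in a ball with $f\geq0$ merely locally bounded, Lions \cite{Lio81} proved symmetry in the plane by combining the Pohozaev identity with the isoperimetric inequality. Serra \cite{Ser13} extended that method to $d\geq3$, under the restriction that $f$ be pinched between a nonincreasing function and a fixed multiple of it.

Without an equation of state, the problem has mostly been studied for $d=2$, where \eqref{H} is the steady Euler equation with vorticity $\rho$. G\'omez-Serrano, Park, Shi and Yao \cite{GPSY21} proved radial symmetry for patches and for smooth compactly supported $\rho\geq0$. Like that of Lions, their argument uses that $\int\rho\,x\cdot\nabla V$ depends only on the total mass, which is special to the logarithmic kernel. Brock's method was applied to steady planar flows by Ruiz \cite{Rui23} and by Fan, Wang and Zhan \cite{FWZ25}. All these results concern potentials of class $C^1$ at least. In Theorem~\ref{t:rigid} the potential may be unbounded near every point of an open set.

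\subsection{Chords of the level sets}\label{ss:heur chords}

Suppose for a moment that everything is smooth. By \eqref{H}, the pressure and the density are constant on each connected component of a regular level set of $V$. Since $V$ is superharmonic, the set $\{V<t\}$ has no bounded components, so each component of $\{V>t\}$ has connected boundary. Thus, if $(a,b)$ is a maximal segment in $\{V>t\}$, then
\begin{equation}\label{eq:heur rho}
\rho(a)=\rho(b).
\end{equation}
This is our substitute for an equation of state. Now move every such segment parallel to a direction $e$, so that its midpoint approaches the hyperplane $e^\perp$. By \eqref{eq:heur rho}, the first variation of $\int\abs{\nabla V}^2$ vanishes. On the other hand, this variation is strictly negative unless
\begin{equation}\label{eq:heur reflection}
\nabla V(b)=R_e\nabla V(a),\qquad\text{where } R_e=I-2e\otimes e .
\end{equation}
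This deformation is Brock's, and \eqref{eq:heur reflection} is essentially his notion of local symmetry \cite{Bro00}.

Three points require an argument at our level of regularity. First, we express the variation as an explicit inequality, Proposition~\ref{p:inequality}, which is stable under Sobolev convergence. Second, we prove \eqref{eq:heur rho} with no reference to the topology of the level sets. Here we use a covering estimate of Bourgain, Korobkov and Kristensen \cite{BKK13}, in the spirit of the weak Bernoulli law in \cite{KPR13}. Third, \eqref{eq:heur reflection} holds only for almost every chord, so it cannot be propagated by continuity. We differentiate it with respect to $e$ instead. This expresses the length of a chord through the Hessian of $V$ at one endpoint, and shows that almost all chords ending at a given point are chords of the same ball.

\subsection{Self-gravitating filaments}\label{ss:heur filaments}

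Let $d=3$ and consider a straight cylinder of fluid with radius $\eps$ and mass $\mu$ per unit length. Pressure balances gravity in each cross section. Along the axis, gravity produces a tension of order $\mu^2\abs{\log\eps}$, and the energy per unit length has the same order. If $\mu\sim\abs{\log\eps}^{-1/2}$, the cylinder behaves as $\eps\to0$ like a massless string under a prescribed tension. Every symmetric stress is the sum of a positive pressure and of finitely many tensions. Hence a network of such strings can hold a body of any shape approximately at rest, and the remaining error is corrected by thinner networks.

This is a convex integration scheme. The filaments play the role of the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS17}, in the concentrated form used by Modena and Sz\'ekelyhidi \cite{MS18} and, for steady flows, by Luo \cite{Luo19}. In our setting the perturbations must be gradients of superharmonic functions and the pressure must stay nonnegative.

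\section{Tools}\label{s:tools}

Throughout the paper we set
\[
q=\frac{2d}{d+1},\qquad q'=\frac{2d}{d-1},\qquad 2^*=\frac{2d}{d-2}.
\]
We write $B_R$ for the open ball of radius $R$ centered at the origin and $\Ha^k$ for the Hausdorff measure.

\subsection{Newtonian potentials}

Let $\W$ be the set of functions $V\geq0$ on $\R^d$ such that
\[
V\in L^{2^*},\qquad \nabla V\in L^2\cap L^{q'},\qquad \nabla^2V\in L^q .
\]
If $\rho\in L^1\cap L^q$ is nonnegative, then $V=\Gamma*\rho$ belongs to $\W$ by the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities. In particular $\rho\nabla V\in L^1$. Since $\rho\in L^{2d/(d+2)}$, by density we have
\begin{equation}\label{eq:weak poisson}
\int\nabla V\cdot\nabla\phi\,dx=\int\rho\,\phi\,dx\qquad\text{whenever }\phi\in L^{2^*}\text{ and }\nabla\phi\in L^2 .
\end{equation}
We identify $V$ and $\nabla V$ with their precise representatives, that is, with the limits of their averages on balls\footnote{For $V=\Gamma*\rho$ the limit exists at every point and equals the value of the convolution, because $V$ is superharmonic.}. These are locally absolutely continuous on almost every line parallel to any given direction, and they agree $\Ha^{d-1}$-almost everywhere with the Sobolev traces on any sphere. See \cite[Chapters 4 and 5]{EG15}.

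We call a function \emph{algebraic} if it has the form $P(x)(R^2-\abs{x}^2)_+^3$, where $P$ is a polynomial that is positive on $\overline{B_R}$.

\begin{lemma}\label{l:approx}
For every $V\in\W$ there are algebraic functions $V_k$ such that
\begin{equation}\label{eq:approx}
\norm{V_k-V}_{L^{2^*}}+\norm{\nabla V_k-\nabla V}_{L^{q'}}+\norm{\nabla^2V_k-\nabla^2V}_{L^q}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_R=\chi(\cdot/R)$ be a standard cutoff. By H\"older's inequality,
\[
\norm{V\nabla\chi_R}_{L^{q'}}+\norm{V\nabla^2\chi_R}_{L^q}+\norm{\nabla V\otimes\nabla\chi_R}_{L^q}\leq CR^{-1/2}\big(\norm{V}_{L^{2^*}}+\norm{\nabla V}_{L^2}\big).
\]
After cutting off and mollifying, we may therefore assume that $V\in C_c^\infty(B_R)$. Then $V/(R^2-\abs{x}^2)^3$ is smooth and nonnegative, so it is a limit in $C^2(\overline{B_R})$ of polynomials that are positive on $\overline{B_R}$.
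\end{proof}

\subsection{Chords}\label{ss:chords}

Let $V\in\W$ and $e\in\Sph^{d-1}$. For almost every $x'\in e^\perp$ the line $x'+\R e$ is \emph{admissible}, in the following sense: along it $\nabla V$ is continuous, $V$ is of class $C^1$ with derivative $\partial_eV=e\cdot\nabla V$, and $V$ tends to $0$ at both ends. A level $t>0$ is \emph{regular} for such a line if $\partial_eV\neq0$ at all its points where $V=t$. By Sard's lemma in one variable, the regular levels form an open set of full measure in $(0,\infty)$.

\begin{definition}
Let $t$ be a regular level for an admissible line. The set $\{V>t\}$ meets the line in finitely many open segments $(a,b)$, oriented by $e$, which we call \emph{chords} of direction $e$ and level $t$. Their endpoints satisfy $\partial_eV(a)>0>\partial_eV(b)$. We denote by
\[
c=e\cdot\frac{a+b}{2}
\]
the height of the midpoint of a chord.
\end{definition}

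On a fixed line, the endpoints are locally $C^1$ functions of the regular level $t$. We define a measure $\m_e$ on the chords of direction $e$ by
\[
\int h\,d\m_e=\int_{e^\perp}\int_0^\infty\sum_{(a,b)}h(a,b)\,dt\,dx',
\]
where the sum runs over the chords of level $t$ on $x'+\R e$. For Borel functions $h\geq0$ on $\R^d$, the area formula on each line gives
\begin{equation}\label{eq:area}
\int h(a)\,d\m_e=\int h\,(\partial_eV)_+\,dx,\qquad \int h(b)\,d\m_e=\int h\,(\partial_eV)_-\,dx .
\end{equation}

\begin{remark}\label{r:null}
When the direction is not fixed, ``almost every chord'' refers to the measure $d\m_e\,de$. By \eqref{eq:area}, a set of chords is negligible if and only if the corresponding pairs $(a,e)$ form a negligible subset of $\R^d\times\Sph^{d-1}$. The same holds for the pairs $(b,e)$. Moreover, almost every pair $(x,e)$ with $\partial_eV(x)>0$ is of the form $(a,e)$, and almost every pair with $\partial_eV(x)<0$ is of the form $(b,e)$.
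\end{remark}

\subsection{A chain rule in the plane}

The next lemma would follow by mollification if $\nabla v$ and $\nabla p$ belonged to dual Lebesgue spaces. They do not, so we discard a small set of values of $v$. The estimate on the size of this set is the argument for the Luzin $N$ property in \cite{BKK13}.

\begin{lemma}\label{l:plane}
Let $v\in W^{2,1}_{\rm loc}(\R^2)$ and $p\in W^{1,1}_{\rm loc}(\R^2)$ satisfy $\nabla^\perp v\cdot\nabla p=0$ almost everywhere. Then $\beta(v)\nabla p$ is curl free in the sense of distributions, for every $\beta\in C^1(\R)$ with bounded derivative.
\end{lemma}

\begin{proof}
By the Sobolev embeddings, $v$ is continuous and $\nabla v,p\in L^2_{\rm loc}$. Hence $\beta(v)p\in W^{1,1}_{\rm loc}$, and it is enough to show that
\begin{equation}\label{eq:plane goal}
\int p\,\nabla^\perp\big(\beta(v)\big)\cdot\nabla\phi\,dx=0\qquad\text{for every }\phi\in C_c^\infty(\R^2).
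\end{equation}
Fix $\phi$. Changing $v$ away from the support of $\phi$, we may assume that $v$ has compact support.

Let $S_\lambda=\{\abs{\nabla v}>\lambda\}$. The coarea formula gives $\int_0^\infty\Per(S_\lambda)\,d\lambda<\infty$, so there is a sequence $\lambda_k\to\infty$ with $\lambda_k\Per(S_{\lambda_k})\to0$. Every density point of $S_{\lambda_k}$ is the center of a disc exactly half of which is occupied by $S_{\lambda_k}$. By the Besicovitch theorem, countably many closed discs $D_i$ of this kind cover all density points and have bounded overlap. Let $r_i$ be their radii. The relative isoperimetric inequality gives $r_i\leq C\Per(S_{\lambda_k};D_i)$. Since $\abs{\nabla v}\leq\lambda_k$ on half of $D_i$, the Poincar\'e inequality and the embedding of $W^{2,1}$ in $C^0$ give
\[
\osc_{D_i}v\leq C\Big(\lambda_kr_i+\int_{D_i}\abs{\nabla^2v}\,dx\Big).
\]
The union of the discs has area at most $C\abs{S_{\lambda_k}}$, which tends to $0$. Therefore the set $A_k=\bigcup_iv(D_i)$ satisfies
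\[
\abs{A_k}\leq C\lambda_k\Per(S_{\lambda_k})+C\int_{\bigcup_iD_i}\abs{\nabla^2v}\,dx\to0 .
\]
Define $\beta_k$ by $\beta_k(0)=\beta(0)$ and $\beta_k'=\beta'\one_{\R\setminus A_k}$. The field $b_k=\nabla^\perp(\beta_k(v))=\beta_k'(v)\nabla^\perp v$ is divergence free. It is also bounded, because $\abs{\nabla v}\leq\lambda_k$ almost everywhere on $\{v\notin A_k\}$. Hence it can be tested with $p\phi\in W^{1,1}$, and we obtain
\[
0=\int b_k\cdot\nabla(p\phi)\,dx=\int p\,b_k\cdot\nabla\phi\,dx .
\]
Since $\beta_k\to\beta$ uniformly and $b_k$ is bounded in $L^2$, we have $b_k\rightharpoonup\nabla^\perp(\beta(v))$ in $L^2$. This proves \eqref{eq:plane goal}.
\end{proof}

\subsection{Balanced forces}\label{ss:balanced}

Let $\Omega$ be as in Theorem~\ref{t:flex}. A finite $\R^d$-valued measure $f$ on $\overline\Omega$ is \emph{balanced} if its total force and torque vanish, that is, if $\int X\cdot df=0$ for every affine field $X$ with antisymmetric gradient. For such $f$ we set
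\[
\norm{f}_*=\inf\big\{\norm{S}_{L^1}\,:\,S\in L^1(\R^d;\R^{d\times d}_{\rm sym}),\ S=0\text{ outside }\Omega,\ \Div S=f\text{ in }\mathcal D'(\R^d)\big\}.
\]

\begin{lemma}\label{l:balanced}
Every balanced measure $f$ satisfies $\norm{f}_*<\infty$. If $f_k$ are balanced, have bounded total variation and converge weakly-$*$ to $0$, then $\norm{f_k}_*\to0$.
\end{lemma}

\begin{proof}
Fix $s\in(d,\infty)$, let $Y=W^{1,s}(\Omega;\R^d)$ and denote by $EX$ the symmetric gradient of $X\in Y$. By Korn's inequality (see e.g.\ \cite{ADM06}), there is an affine field $X_0$ with $EX_0=0$ and $\norm{X-X_0}_Y\leq C\norm{EX}_{L^s(\Omega)}$. Thus, for balanced $f$,
\[
\Big|\int X\cdot df\Big|\leq C\norm{f}_{Y^*}\norm{EX}_{L^s(\Omega)} .
\]
The Hahn--Banach theorem provides a symmetric $S\in L^{s'}(\Omega)$ with norm at most $C\norm{f}_{Y^*}$ such that $\int X\cdot df=-\int_\Omega S:EX\,dx$ for all $X\in Y$. Hence $\norm{f}_*\leq C\norm{f}_{Y^*}$. Both claims follow, since $Y$ embeds compactly in $C(\overline\Omega;\R^d)$.
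\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{An inequality along chords}\label{ss:inequality}

In this section neither \eqref{H} nor the sign of $\Delta V$ is used. Let $\theta=\arctan$; all that matters is that $\theta$ is smooth and bounded, with $\theta'>0$. For $V\in\W$ and $e\in\Sph^{d-1}$ we define
\[
\D_e[V]=\int\frac{\theta'(c)}{4}\Big(\frac{1}{\abs{\partial_eV(a)}}+\frac{1}{\abs{\partial_eV(b)}}\Big)\abs{\nabla V(a)-R_e\nabla V(b)}^2\,d\m_e\in[0,\infty].
\]

\begin{proposition}\label{p:inequality}
For every $V\in\W$ and every $e\in\Sph^{d-1}$,
\begin{equation}\label{eq:inequality}
\D_e[V]\leq\int\theta(c)\,\big(\Delta V(a)-\Delta V(b)\big)\,d\m_e .
\end{equation}
\end{proposition}

The right hand side converges absolutely, by \eqref{eq:area} and because $\Delta V\,\partial_eV\in L^1$.

\begin{proof}
We may assume $e=e_d$. We write $x=(x',s)$ and denote by $\nabla'$ the gradient in $x'$. In the first three steps $V$ is algebraic, with support $\overline{B_R}$.

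\textsc{Step 1: regular levels.} We work in the half space $H=\{(x',t):x'\in\R^{d-1},\,t>0\}$. The set
\[
\mathcal C=\{(x',V(x)):x\in B_R,\ \partial_dV(x)=0\}
\]
is bounded, semialgebraic and relatively closed in $H$. On a line through $B_R$ the function $V$ is, inside the ball, a nonconstant polynomial of bounded degree. Hence $\mathcal C$ has finitely many points over each $x'$, and the number of chords of a given level on a line is uniformly bounded. On $H\setminus\mathcal C$ the endpoints of the chords are locally smooth functions of $(x',t)$.

Let $J(x)=\big(\nabla'V(x),\frac12\abs{\nabla V(x)}^2\big)$. If $y=(x',s(x',t))$ is an endpoint, then
\begin{equation}\label{eq:implicit}
\nabla's=-\frac{\nabla'V(y)}{\partial_dV(y)},\qquad\partial_ts=\frac{1}{\partial_dV(y)} .
\end{equation}
Consequently,
\[
\Div_{x',t}J(y)=\sum_{j<d}\Big(\partial_{jj}V-\frac{\partial_{jd}V\,\partial_jV}{\partial_dV}\Big)+\sum_{j\leq d}\frac{\partial_jV\,\partial_{jd}V}{\partial_dV}=\Delta V(y).
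\]
For a chord $(a,b)$ write $\nabla V(a)=(A,\alpha)$ and $\nabla V(b)=(B,-\beta)$, where $\alpha,\beta>0$. By \eqref{eq:implicit},
\begin{align*}
2\nabla_{x',t}\,c\cdot\big(J(a)-J(b)\big)&=\Big(\frac B\beta-\frac A\alpha\Big)\cdot(A-B)+\frac12\Big(\frac1\alpha-\frac1\beta\Big)\big(\abs{A}^2-\abs{B}^2+\alpha^2-\beta^2\big)\\
&=-\frac12\Big(\frac1\alpha+\frac1\beta\Big)\big(\abs{A-B}^2+(\alpha-\beta)^2\big).
\end{align*}
Define on $H\setminus\mathcal C$ the bounded vector field
\[
Z(x',t)=\sum_{(a,b)}\theta(c)\,\big(J(a)-J(b)\big).
\]
We have shown that
\begin{equation}\label{eq:div Z}
\Div Z=h-\delta\qquad\text{in }H\setminus\mathcal C,
\end{equation}
where $\delta\geq0$ and $h$ are the densities, with respect to $dx'\,dt$, of the left and the right hand side of \eqref{eq:inequality}. The function $h$ is bounded, and $Z$ and $h$ have bounded support.

\textsc{Step 2: critical levels.} We use the cell decomposition of semialgebraic sets \cite[Chapters 2 and 9]{BCR98}. It gives a closed semialgebraic set $N\subset\R^{d-1}$ of dimension at most $d-2$ with the following property. Near any $x'\notin N$, the zeros of $\partial_dV$ in $B_R$ are the graphs of finitely many smooth functions $s_i(x')$, and any two of the functions $m_i(x')=V(x',s_i(x'))$ either coincide or differ everywhere. The set $\mathcal C_0=\mathcal C\cap(N\times\R)$ has dimension at most $d-2$. Near each of its other points, $\mathcal C$ is a smooth graph $\{t=m(x')\}$.

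We claim that the normal component of $Z$ can only decrease across this graph. Let
\[
\nu=(-\nabla'm,1),\qquad w(x)=\frac12\abs{\nabla V(x)-(\nabla'm(x'),0)}^2\geq0 .
\]
Since $J\cdot\nu=w-\frac12\abs{\nabla'm}^2$, we have
\[
Z\cdot\nu=\sum_{(a,b)}\theta(c)\,\big(w(a)-w(b)\big).
\]
Fix $x'$ and let $t\to m=m(x')$ from either side. Every endpoint of level $t$ approaches a point of the line where $V=m$. If this is a critical point $(x',s_i)$, then $m_i=m$ near $x'$, so $\nabla V(x',s_i)=(\nabla'm,0)$ and the corresponding term tends to $0$. Every other point of level $m$ is the limit of exactly one endpoint from each side.

Let $a$ be such a point with $\partial_dV(a)>0$. The chord starting near $a$ shrinks as $t$ increases, and its initial point is continuous at $t=m$. Hence the one sided limits of its midpoint satisfy $c(m^+)\leq c(m^-)$, and $a$ contributes
\[
\big(\theta(c(m^+))-\theta(c(m^-))\big)\,w(a)\leq0
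\]
to the jump of $Z\cdot\nu$. At a point $b$ with $\partial_dV(b)<0$ we have $c(m^+)\geq c(m^-)$, and $w(b)$ appears with the opposite sign, so the contribution is again nonpositive. Therefore
\begin{equation}\label{eq:jump}
(Z\cdot\nu)(x',m^+)\leq(Z\cdot\nu)(x',m^-).
\end{equation}

\textsc{Step 3: integration.} Let $\psi\geq0$ be a test function supported near a point of $\mathcal C\setminus\mathcal C_0$. We integrate $\Div(\psi Z)$ over $\{\abs{t-m(x')}>\tau\}$ and let $\tau\to0$. By \eqref{eq:div Z}, \eqref{eq:jump} and monotone convergence for the term containing $\delta$, we find
\begin{equation}\label{eq:tested}
\int_H\delta\psi\leq\int_Hh\psi+\int_HZ\cdot\nabla\psi .
\end{equation}
By a partition of unity, this holds for all nonnegative $\psi\in C_c^\infty(H\setminus\mathcal C_0)$. The closure of $\mathcal C_0$ is compact and $\Ha^{d-1}$-negligible. So there are smooth functions $0\leq\chi_k\leq1$ vanishing near it, with $\chi_k\to1$ almost everywhere and $\norm{\nabla\chi_k}_{L^1}\to0$. Testing with $\chi_k\psi$ and using Fatou's lemma, we extend \eqref{eq:tested} to all nonnegative $\psi\in C_c^\infty(H)$. Finally, as $t\to0$ the endpoints approach $\partial B_R$, where $\nabla V=0$, so $Z\to0$ uniformly. We may thus let $\psi\uparrow1$, which proves \eqref{eq:inequality} for algebraic functions.

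\textsc{Step 4: approximation.} Let $V\in\W$ and let $V_k$ be given by Lemma~\ref{l:approx}. Along a subsequence, the convergence \eqref{eq:approx} also holds for the restrictions to almost every line. On such a line $V_k\to V$ and $\nabla V_k\to\nabla V$ uniformly. Consequently, if $t$ is regular for $V$ and $t_k\to t$, then $t_k$ is regular for $V_k$ for large $k$, and the chords of $V_k$ of level $t_k$ converge to those of $V$ of level $t$. Fatou's lemma gives
\[
\D_e[V]\leq\liminf_{k\to\infty}\D_e[V_k].
\]
By \eqref{eq:area}, the right hand side of \eqref{eq:inequality} for $V_k$ equals $\int\theta(c_k(x))\,\Delta V_k\,\partial_dV_k\,dx$, where $c_k(x)$ is the height of the midpoint of the chord of $V_k$ with endpoint $x$. We have $\Delta V_k\,\partial_dV_k\to\Delta V\,\partial_dV$ in $L^1$. Taking $t_k=V_k(x)$ above, we also have $c_k(x)\to c(x)$ for almost every $x$ with $\partial_dV(x)\neq0$. Since $\theta$ is bounded, the right hand sides converge.
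\end{proof}

\subsection{The density at the ends of a chord}\label{ss:bernoulli}

From here until the end of Section~\ref{ss:spheres}, $\rho\not\equiv0$ satisfies the assumptions of Theorem~\ref{t:rigid} and $V=\Gamma*\rho>0$.

\begin{proposition}\label{p:bernoulli}
For every $e\in\Sph^{d-1}$ we have $\rho(a)=\rho(b)$ for $\m_e$-almost every chord.
\end{proposition}

\begin{proof}
Since $\nabla p=\rho\nabla V\in L^1$, we have $p\in W^{1,1}_{\rm loc}$. The restrictions of $V$ and $p$ to almost every plane parallel to two coordinate axes satisfy the assumptions of Lemma~\ref{l:plane}. By Fubini's theorem, $\beta(V)\nabla p$ is curl free in $\R^d$ for every bounded $\beta\in C^1(\R)$ with bounded derivative. Fix $t>0$. By dominated convergence the same holds for $\beta=\one_{(t,\infty)}$. Hence there is a function $p_t\in L^{d/(d-1)}(\R^d)$ such that
\[
\nabla p_t=\one_{\{V>t\}}\,\rho\,\nabla V .
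\]
We claim that
\begin{equation}\label{eq:pt vanishes}
p_t=0\qquad\text{almost everywhere on }\{V<t\}.
\end{equation}
Set $\zeta=\min(\abs{p_t},1)$ and $\phi=\zeta\,(t-V)_+$. Both factors are bounded Sobolev functions, and $\nabla\zeta=0$ almost everywhere on $\{V<t\}$. Therefore $\phi\in L^{2^*}$ and
\[
\nabla\phi=-\zeta\,\one_{\{V<t\}}\nabla V\in L^2 .
\]
By \eqref{eq:weak poisson} and the sign of $\rho$,
\[
0\leq\int\rho\,\phi\,dx=-\int_{\{V<t\}}\zeta\abs{\nabla V}^2\,dx .
\]
It follows that $\nabla\phi=0$, and then $\phi=0$. This is \eqref{eq:pt vanishes}.

On almost every line parallel to $e$, and for all rational $t>0$, the function $p_t$ is absolutely continuous with derivative $\one_{\{V>t\}}\rho\,\partial_eV$, and it vanishes on the closure of $\{V<t\}$ in that line. If $t$ is regular, this closure contains the endpoints of all chords of level $t$. So each of these chords satisfies
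\[
\int_{(a,b)}\rho\,\partial_eV\,d\Ha^1=0 .
\]
Let $t_1<t_2$ be rational numbers in an interval of regular levels, and follow a chord $(a(t),b(t))$ over this interval. Subtracting the two identities and changing variables, we get
\[
\int_{t_1}^{t_2}\big(\rho(a(t))-\rho(b(t))\big)\,dt=0 .
\]
Since $t_1$ and $t_2$ are arbitrary, the integrand vanishes almost everywhere.
\end{proof}

As $\Delta V=-\rho$, Propositions~\ref{p:inequality} and~\ref{p:bernoulli} give $\D_e[V]=0$ for all $e$. In other words,
\begin{equation}\label{eq:reflection}
\nabla V(b)=R_e\nabla V(a)\qquad\text{for almost every chord.}
\end{equation}

\subsection{From reflections to spheres}\label{ss:spheres}

We say that an open ball $B$, with outer unit normal $n$, is a \emph{level ball of height $t$} if $V\geq t$ in $B$ and, for some constant $g>0$,
\begin{equation}\label{eq:level ball}
V=t\quad\text{and}\quad\nabla V=-g\,n\qquad\Ha^{d-1}\text{-almost everywhere on }\partial B .
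\end{equation}

\begin{proposition}\label{p:balls}
Almost every chord is the intersection of its line with a level ball, whose height is the level of the chord.
\end{proposition}

\begin{proof}
By the Lusin type approximation of Sobolev functions \cite[Section 3.10]{Zie89}, there are functions $W_j\in C^2(\R^d)$ and Borel sets $K_j$ covering almost all of $\R^d$, such that $V,\nabla V,\nabla^2V$ agree with $W_j,\nabla W_j,\nabla^2W_j$ on $K_j$. By Remark~\ref{r:null}, almost every chord ends in $\bigcup_jK_j$.

Fix a point $a$ with $A=\nabla V(a)\neq0$. For $y\neq a$ set
\[
e(y)=\frac{y-a}{\abs{y-a}},\qquad \Xi(y)=A-2\big(A\cdot e(y)\big)e(y).
\]
Suppose that a chord starts at $a$, satisfies \eqref{eq:reflection} and ends at $b\in K_j$. Then $b$ belongs to
\[
Y_j=\{y\neq a:\ W_j(y)=V(a),\ \nabla W_j(y)=\Xi(y)\}.
\]
Since $\Xi\neq0$, the set $Y_j$ lies in a $C^2$ hypersurface with normal $\Xi$. The $C^1$ maps $\nabla W_j$ and $\Xi$ agree on $Y_j$, so their tangential derivatives agree at $\Ha^{d-1}$-almost every point of $Y_j$. The exceptional points correspond to a negligible set of directions, because $y\mapsto e(y)$ is locally Lipschitz.

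Let $\tau$ be orthogonal to $\Xi(y)$, that is, $A\cdot\tau=2(A\cdot e)(\tau\cdot e)$. Using $\partial_\tau e=(\tau-(\tau\cdot e)e)/\abs{y-a}$, we compute
\[
\partial_\tau\Xi=-\frac{2}{\abs{y-a}}\Big[\big(A\cdot\tau-2(A\cdot e)(\tau\cdot e)\big)e+(A\cdot e)\tau\Big]=-\frac{2A\cdot e}{\abs{y-a}}\,\tau .
\]
Moreover $A\cdot e=\abs{\partial_eV(b)}$ by \eqref{eq:reflection}. Letting $a$ vary, we conclude from Remark~\ref{r:null} that almost every chord satisfies
\[
\nabla^2V(b)\,\tau=-\frac{2\abs{\partial_eV(b)}}{\abs{b-a}}\,\tau\qquad\text{for all }\tau\perp\nabla V(b).
\]
Where $\nabla V(y)\neq0$, let $k(y)$ be the trace of $-\frac{1}{d-1}\nabla^2V(y)$ on $\nabla V(y)^\perp$. This number does not depend on any choice of direction, and almost every chord satisfies
\begin{equation}\label{eq:length}
k(b)>0,\qquad\abs{b-a}=\frac{2\abs{\partial_eV(b)}}{k(b)} .
\end{equation}
Let $B^b$ be the ball with center $z=b+\nabla V(b)/k(b)$ whose boundary contains $b$. Then \eqref{eq:length} says that the chord is the intersection of its line with $B^b$, and \eqref{eq:reflection} gives $\nabla V(a)=k(b)(z-a)$.

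We now use Remark~\ref{r:null} at the other endpoint. For almost every $b$ with $\nabla V(b)\neq0$, these conclusions hold for almost every direction $e$ with $\partial_eV(b)<0$. The corresponding chords cover almost all of $B^b$, and their initial points cover $\Ha^{d-1}$-almost all of $\partial B^b$. Hence \eqref{eq:level ball} holds with $t=V(b)$ and $g=\abs{\nabla V(b)}$, and $V>t$ almost everywhere in $B^b$. As $V$ is the limit of its averages, $V\geq t$ at every point of $B^b$.
\end{proof}

It remains to show that the level balls are concentric. The sign of $\rho$ is used here for the second time.

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
By Fubini's theorem, almost every point $o$ has the following property: almost every line through $o$ is admissible, and for almost every $t$ its chords of level $t$ are as in Proposition~\ref{p:balls}. Fix such a point and one such line. By considering the chords that contain $o$, we obtain a set $T\subset(0,V(o))$ of full measure and, for each $t\in T$, a level ball $B(t)\ni o$ of height $t$. Let $z_t$ be its center, $r_t$ its radius and $g_t$ the constant in \eqref{eq:level ball}.

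\textsc{Step 1: the balls are nested.} Let $t<t'$ be in $T$. Since $V\geq t'$ in $B(t')$ and $V=t$ almost everywhere on $\partial B(t)$, this sphere does not meet $B(t')$. Both balls contain $o$, so $B(t')\subset B(t)$. By the divergence theorem,
\[
g_t\,\Ha^{d-1}(\partial B(t))=\int_{B(t)}\rho\,dx ,
\]
and the right hand side is positive and nonincreasing in $t$. Let $I\subset(0,V(o))$ be a compact interval. For $t\in T\cap I$ the balls $B(t)$ lie between two fixed balls containing $o$. Hence there is $c_I>0$ such that
\begin{equation}\label{eq:transversal}
g_t\,(e\cdot n)\geq c_I
\end{equation}
for all $t\in T\cap I$ and $e\in\Sph^{d-1}$, where $n$ is the normal at the point where the ray $o+\R_+e$ leaves $B(t)$.

\textsc{Step 2: $V$ decreases along rays.} Fix a direction $e$ for which the line through $o$ is admissible. Put $v(s)=V(o+se)$ and
\[
\sigma(t)=\min\{s>0:v(s)=t\},\qquad 0<t<V(o).
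\]
For almost every $e$ and almost every $t\in T$, the level $t$ is regular and \eqref{eq:level ball} holds at the point where the ray leaves $B(t)$. That point is $o+\sigma(t)e$, because an earlier crossing of the level $t$ would contradict $V\geq t$ in $B(t)$. Therefore
\begin{equation}\label{eq:slope}
v'(\sigma(t))=-g_t\,(e\cdot n)\qquad\text{for almost every }t .
\end{equation}
The function $\sigma$ is decreasing and right continuous, and $v'$ is continuous. So \eqref{eq:transversal} and \eqref{eq:slope} give $v'(\sigma(t))\leq-c_I$ for \emph{every} $t$ in the interior of $I$. In particular $v$ drops below $t$ immediately after $\sigma(t)$, and $\sigma$ is left continuous as well. It follows that $\sigma$ is of class $C^1$, with $\abs{\sigma'}\leq1/c_I$ on $I$. Since $v>0$, we also have $\sigma(t)\to\infty$ as $t\to0$. Thus $v<t$ on $(\sigma(t),\infty)$ and $v>t$ on $[0,\sigma(t))$. We conclude that
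\begin{equation}\label{eq:superlevel}
\{V>t\}=B(t)\quad\text{up to a negligible set, for almost every }t\in(0,V(o)).
\end{equation}

\textsc{Step 3: the center does not move.} The bound on $\sigma'$ is uniform in $e$. Hence, after removing a negligible set from $T$, the map $t\mapsto B(t)$ is locally Lipschitz for the Hausdorff distance. So $z_t$ and $r_t$ extend to locally Lipschitz functions on $(0,V(o))$. Differentiating $\abs{o+\sigma(t)e-z_t}=r_t$ and using \eqref{eq:slope}, for almost every $t$ we obtain
\[
\dot z_t\cdot n=-\dot r_t-\frac1{g_t}\qquad\text{for almost every }n\in\Sph^{d-1}.
\]
The right hand side does not depend on $n$, so $\dot z_t=0$.

By \eqref{eq:superlevel}, the sets $\{V>t\}$ are balls with a common center for almost every $t<V(o)$. Since $V(o)$ can be taken arbitrarily close to the essential supremum of $V$, the function $V$ is radial about this center. So is $\rho=-\Delta V$.
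\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:special}]
In both cases it suffices to check that $\rho\nabla V$ is curl free. In i) we have $\rho=\one_D$ and $V\in C^1\cap W^{2,2}_{\rm loc}$. The curl of $\one_D\nabla V$ is the measure $-n\wedge\nabla V\,\Ha^{d-1}\llcorner\partial D$, which vanishes because $V$ is locally constant on $\partial D$. In ii), for every $k$ the field $\min(f,k)(V)\nabla V$ is the gradient of a Lipschitz function of $V$. By dominated convergence it tends to $f(V)\nabla V$ in $L^1$ as $k\to\infty$.
\end{proof}

\subsection{Equilibria of arbitrary shape}\label{ss:flex}

Let $\Omega$ and $r$ be as in Theorem~\ref{t:flex}. A \emph{configuration} is a pair $(\rho,p)$ of nonnegative functions on $\R^d$ vanishing outside $\Omega$, with $\rho$ bounded and $p$ Lipschitz. Its \emph{residual force} is
\[
f[\rho,p]=\nabla p-\rho\nabla V=\Div\Big(\nabla V\otimes\nabla V-\frac{\abs{\nabla V}^2}{2}I+pI\Big),\qquad V=\Gamma*\rho .
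\]
It is balanced in the sense of Section~\ref{ss:balanced}, because $\nabla\Gamma(x)$ is odd and parallel to $x$. We first construct a single filament.

\begin{lemma}\label{l:filament}
There are constants $\gamma,C>0$, depending only on $d$, with the following property. Let $L$ be a line with direction $e$ and let $\lambda\in C_c^\infty(L\cap\Omega)$ be nonnegative. Then there are configurations $(\rho_\eps,p_\eps)$, with potentials $V_\eps$, such that as $\eps\to0$
\begin{gather}
\norm{\rho_\eps}_{L^r}\to0,\qquad\limsup_{\eps\to0}\Big(\norm{\nabla V_\eps}_{L^2}^2+\norm{p_\eps}_{L^1}\Big)\leq C\int_L\lambda^2\,d\Ha^1,\label{eq:filament size}\\
\norm{f[\rho_\eps,p_\eps]+\gamma\Div\big(\lambda^2\,e\otimes e\,\Ha^1\llcorner L\big)}_*\to0 .\label{eq:filament force}
\end{gather}
\end{lemma}

\begin{proof}
We use coordinates $(y,s)\in\R^{d-1}\times\R$ in which $L=\{y=0\}$. Let $K$ be the fundamental solution of $-\Delta$ in $\R^{d-1}$. Fix a smooth radial probability density $\varphi$ supported in the unit ball of $\R^{d-1}$, and let $U=K*\varphi$. The field $\varphi\nabla U$ is radial and points inwards. Hence it is the gradient of a smooth function $P\geq0$ supported in the unit ball. Set $\varphi_\eps=\eps^{1-d}\varphi(\cdot/\eps)$ and
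\[
\rho_\eps=\kappa\,\lambda(s)\varphi_\eps(y),\qquad p_\eps=\kappa^2\eps^{4-2d}\lambda(s)^2P(y/\eps),\qquad
\kappa^2=\begin{cases}\abs{\log\eps}^{-1}&d=3,\\ \eps^{d-3}&d\geq4.\end{cases}
\]
For small $\eps$ this is a configuration. The norm $\norm{\rho_\eps}_{L^r}$ is a constant multiple of $\kappa\,\eps^{-(d-1)(1-1/r)}$, which tends to $0$ by the choice of $r$.

For $\mu\in C_c^\infty(\R)$ and $0<\abs{y}\leq1$ we have, uniformly in $s$,
\begin{align}
\int_\R\nabla_y\Gamma(y,\tau)\,\mu(s-\tau)\,d\tau&=\mu(s)\nabla K(y)+O\big(\abs{y}^{7/2-d}\big),\label{eq:kernel 1}\\
\int_\R\Gamma(y,\tau)\,\mu(s-\tau)\,d\tau&=\mu(s)K(y)+\begin{cases}O(1)&d=3,\\O\big(\abs{y}^{7/2-d}\big)&d\geq4.\end{cases}\label{eq:kernel 2}
\end{align}
Indeed, \eqref{eq:kernel 1} follows from $\int\nabla_y\Gamma(y,\tau)\,d\tau=\nabla K(y)$, the evenness of $\Gamma$ in $\tau$ and the bound $\abs{\mu(s+\tau)+\mu(s-\tau)-2\mu(s)}\leq C\abs{\tau}^{3/2}$. For $d\geq4$, \eqref{eq:kernel 2} follows from $\int\Gamma(y,\tau)\,d\tau=K(y)$ and $\abs{\mu(s-\tau)-\mu(s)}\leq C\abs{\tau}^{1/2}$. For $d=3$ one uses instead $\int_{-1}^1\Gamma(y,\tau)\,d\tau=K(y)+O(1)$.

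By the definition of $P$, we have $\nabla_yp_\eps=\kappa^2\lambda^2\varphi_\eps\,\nabla K*\varphi_\eps$. So \eqref{eq:kernel 1} shows that the transversal part of the residual force satisfies
\[
\norm{\nabla_yp_\eps-\rho_\eps\nabla_yV_\eps}_{L^1}=O\big(\kappa^2\eps^{7/2-d}\big)\to0 .
\]
For the axial part we apply \eqref{eq:kernel 2} with $\mu=\lambda'$. Up to an error that tends to $0$ in $L^1$,
\[
\partial_sp_\eps-\rho_\eps\partial_sV_\eps=(\lambda^2)'(s)\,\eps^{1-d}\omega(y/\eps),\qquad
\omega=\begin{cases}-\frac{1}{4\pi}\varphi&d=3,\\ P-\frac12\varphi U&d\geq4.\end{cases}
\]
Let $\gamma=-\int\omega\,dy$. If $d=3$, then $\gamma=\frac1{4\pi}$. If $d\geq4$, the kernel $K$ is even and homogeneous of degree $3-d$, so
\[
\int P\,dy=-\frac1{d-1}\int\varphi\,y\cdot\nabla U\,dy=\frac{d-3}{2(d-1)}\int\varphi U\,dy,\qquad\gamma=\frac1{d-1}\int\varphi U\,dy>0 .
\]
Thus $f[\rho_\eps,p_\eps]$ is bounded in $L^1$ and converges weakly-$*$ to
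\[
-\gamma(\lambda^2)'e\,\Ha^1\llcorner L=-\gamma\Div\big(\lambda^2e\otimes e\,\Ha^1\llcorner L\big).
\]
All these measures are balanced, and Lemma~\ref{l:balanced} gives \eqref{eq:filament force}. Finally, $\norm{p_\eps}_{L^1}=\kappa^2\eps^{3-d}\int\lambda^2\int P$, and $\norm{\nabla V_\eps}_{L^2}^2=\int\rho_\eps V_\eps$ converges to a dimensional multiple of $\int\lambda^2$ by \eqref{eq:kernel 2}. This proves \eqref{eq:filament size}.
\end{proof}

A finite network of filaments reduces the residual force by a fixed factor.

\begin{proposition}\label{p:step}
Let $(\rho,p)$ be a configuration with $\norm{f[\rho,p]}_*<\delta$, and let $\eta>0$. There is a configuration $(\tilde\rho,\tilde p)$ with $\tilde\rho\geq\rho$, $\tilde p\geq p$ and
\[
\norm{f[\tilde\rho,\tilde p]}_*<\frac\delta4,\qquad\norm{\tilde\rho-\rho}_{L^r}<\eta,\qquad\|\nabla\tilde V-\nabla V\|_{L^2}^2+\norm{\tilde p-p}_{L^1}\leq C\delta,
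\]
where $C$ depends only on $d$.
\end{proposition}

\begin{proof}
Write $f=f[\rho,p]$. Consider finite sums $S=\sum_i\chi_i^2S_i$, where the $S_i$ are constant symmetric matrices and the $\chi_i\in C_c^\infty(\Omega)$ are nonnegative with disjoint supports. They are dense in $L^1(\Omega;\R^{d\times d}_{\rm sym})$, so one of them satisfies
\[
\norm{S}_{L^1}<\delta,\qquad\norm{f-\Div S}_*<\delta/8 .
\]
Let $\pi=\sum_i\chi_i^2\abs{S_i}$. Diagonalizing the nonnegative matrices $\abs{S_i}I+S_i$, we can write
\[
\pi I+S=\sum_ja_j^2\,e_j\otimes e_j,\qquad\int\Big(\pi+\sum_ja_j^2\Big)dx\leq C\delta,
\]
with finitely many unit vectors $e_j$ and nonnegative functions $a_j\in C_c^\infty(\Omega)$.

For each $j$ consider the lines parallel to $e_j$ through the points of a cubic lattice of mesh $h$ in $e_j^\perp$. Let $\mu_j^h$ be $h^{d-1}$ times the measure $\Ha^1$ on their union. The measures
\[
\Div\big(a_j^2\,e_j\otimes e_j\,\mu_j^h\big)=\partial_{e_j}(a_j^2)\,e_j\,\mu_j^h
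\]
are balanced and have bounded total variation. As $h\to0$ they converge weakly-$*$ to $\Div(a_j^2e_j\otimes e_j)$, and $\int a_j^2\,d\mu_j^h\to\int a_j^2\,dx$. By Lemma~\ref{l:balanced}, a small $h$ gives finitely many lines $L_l$, with directions $e_l$, and nonnegative functions $\lambda_l\in C_c^\infty(L_l\cap\Omega)$ such that
\begin{equation}\label{eq:network}
\Big\|f+\nabla\pi-\gamma\sum_l\Div\big(\lambda_l^2\,e_l\otimes e_l\,\Ha^1\llcorner L_l\big)\Big\|_*<\frac\delta4,\qquad\sum_l\int_{L_l}\lambda_l^2\,d\Ha^1\leq C\delta .
\end{equation}
Starting from $(\rho,p+\pi)$, we add the filaments of Lemma~\ref{l:filament} for the pairs $(L_l,\lambda_l)$, one at a time. Let $(\rho',p')$ be the current configuration and let $V'$ be its potential. Then
\[
f[\rho'+\rho_\eps,p'+p_\eps]=f[\rho',p']+f[\rho_\eps,p_\eps]-\big(\rho_\eps\nabla V'+\rho'\nabla V_\eps\big).
\]
The last term is balanced. Since $\rho'$ is bounded and $\rho_\eps\to0$ in $L^1$, it tends to $0$ in $L^1$, hence for $\norm{\cdot}_*$. Likewise,
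\[
\int\nabla V_\eps\cdot\nabla(V'-V)\,dx=\int\rho_\eps(V'-V)\,dx\to0,
\]
so the energies of the filaments add up, with an arbitrarily small error. Choosing each $\eps$ small enough in turn, we obtain the three estimates from \eqref{eq:filament size}, \eqref{eq:filament force} and \eqref{eq:network}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:flex}]
The pair $(\rho_0,p_0)$ with $p_0=0$ is a configuration. By Lemma~\ref{l:balanced}, $\norm{f[\rho_0,p_0]}_*<\delta$ for some finite $\delta$. Iterating Proposition~\ref{p:step}, we find nondecreasing configurations $(\rho_k,p_k)$ such that
\begin{gather*}
\norm{f[\rho_k,p_k]}_*<4^{-k}\delta,\qquad\norm{\rho_{k+1}-\rho_k}_{L^r}<2^{-k-1}\eta,\\
\norm{\nabla V_{k+1}-\nabla V_k}_{L^2}^2+\norm{p_{k+1}-p_k}_{L^1}\leq C4^{-k}\delta .
\end{gather*}
Hence $\rho_k\to\rho$ in $L^r$, $p_k\to p$ in $L^1$ and $\nabla V_k\to\nabla V$ in $L^2$, where $V=\Gamma*\rho$. The limits vanish outside $\Omega$ and satisfy $\rho\geq\rho_0$, $p\geq0$ and $\norm{\rho-\rho_0}_{L^r}<\eta$. The tensors in \eqref{eq:conservative} converge in $L^1$, while their divergences $f[\rho_k,p_k]$ tend to $0$ in $\mathcal D'(\R^d)$. Therefore $(\rho,p)$ is a finite energy solution.
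\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM06} G. Acosta, R. G. Dur\'an and M. A. Muschietti, \emph{Solutions of the divergence operator on John domains}, Adv. Math. \textbf{206} (2006), 373--401.

\bibitem{BCR98} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BKK13} J. Bourgain, M. V. Korobkov and J. Kristensen, \emph{On the Morse--Sard property and level sets of Sobolev and BV functions}, Rev. Mat. Iberoam. \textbf{29} (2013), 1--23.

\bibitem{Bro95} F. Brock, \emph{Continuous Steiner-symmetrization}, Math. Nachr. \textbf{172} (1995), 25--48.

\bibitem{Bro00} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. \textbf{110} (2000), 157--204.

\bibitem{Car19} T. Carleman, \emph{\"Uber eine isoperimetrische Aufgabe und ihre physikalischen Anwendungen}, Math. Z. \textbf{3} (1919), 1--7.

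\bibitem{CHVY19} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. \textbf{218} (2019), 889--977.

\bibitem{DS17} S. Daneri and L. Sz\'ekelyhidi, Jr., \emph{Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. \textbf{224} (2017), 471--514.

\bibitem{EG15} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, revised edition, CRC Press, 2015.

\bibitem{FWZ25} B. Fan, Y. Wang and W. Zhan, \emph{Remarks on radial symmetry of stationary and uniformly-rotating solutions for the 2D Euler equation}, preprint, 2025.

\bibitem{Fra00} L. E. Fraenkel, \emph{An introduction to maximum principles and symmetry in elliptic problems}, Cambridge University Press, 2000.

\bibitem{GNN79} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. \textbf{68} (1979), 209--243.

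\bibitem{GPSY21} J. G\'omez-Serrano, J. Park, J. Shi and Y. Yao, \emph{Symmetry in stationary and uniformly rotating solutions of active scalar equations}, Duke Math. J. \textbf{170} (2021), 2957--3038.

\bibitem{KPR13} M. V. Korobkov, K. Pileckas and R. Russo, \emph{On the flux problem in the theory of steady Navier--Stokes equations with nonhomogeneous boundary conditions}, Arch. Ration. Mech. Anal. \textbf{207} (2013), 185--213.

\bibitem{Lic33} L. Lichtenstein, \emph{Gleichgewichtsfiguren rotierender Fl\"ussigkeiten}, Springer, 1933.

\bibitem{Lin77} L. Lindblom, \emph{Mirror planes in Newtonian stars with stratified flows}, J. Math. Phys. \textbf{18} (1977), 2352--2355.

\bibitem{Lio81} P.-L. Lions, \emph{Two geometrical properties of solutions of semilinear problems}, Applicable Anal. \textbf{12} (1981), 267--272.

\bibitem{Luo19} X. Luo, \emph{Stationary solutions and nonuniqueness of weak solutions for the Navier--Stokes equations in high dimensions}, Arch. Ration. Mech. Anal. \textbf{233} (2019), 701--747.\bibitem{Mas07} A. K. M. Masood-ul-Alam, \emph{Proof that static stellar models are spherical}, Gen. Relativity Gravitation \textbf{39} (2007), 55--85.

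\bibitem{MS18} S. Modena and L. Sz\'ekelyhidi, Jr., \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, Ann. PDE \textbf{4} (2018), Paper No. 18.

\bibitem{Rui23} D. Ruiz, \emph{Symmetry results for compactly supported steady solutions of the 2D Euler equations}, Arch. Ration. Mech. Anal. \textbf{247} (2023), Paper No. 40.

\bibitem{Ser13} J. Serra, \emph{Radial symmetry of solutions to diffusion equations with discontinuous nonlinearities}, J. Differential Equations \textbf{254} (2013), 1893--1902.

\bibitem{Zie89} W. P. Ziemer, \emph{Weakly differentiable functions}, Springer, 1989.

\end{thebibliography}

\end{document}
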